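\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fac}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{context}[thm]{Context}
\newtheorem{exm}[thm]{Example}
\newtheorem{question}[thm]{Question}

\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cc}{\mathbf{c}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Reg}{Reg}

\title{Perfect Varieties and the Classification of\\ Saturated Free Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize algebraically the varieties, in languages of any cardinality, whose large free algebras are saturated (Theorem \ref{main}). For these algebras we prove a relative quantifier elimination and a decomposition into an affine and a combinatorial part, and we show that all regular types are locally modular. This answers three questions of Kucera and Pillay. We also show that a large free algebra which is universal is already saturated. The proofs rest on extensions to arbitrary varieties of three theorems of ring theory: Bass's characterization of perfect rings by a chain condition (Theorem \ref{bass}), the Krull--Schmidt theorem for their projective modules (Theorem \ref{frames}), and the theorem of Chase and Sabbagh--Eklof on when the projectives form an elementary class (Theorem \ref{chase}).
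\end{abstract}

\tableofcontents

\section{Preliminaries}

Baldwin and Shelah \cite{BS} began the study of algebras that are both free in a variety and saturated. Pillay and Sklinos \cite{PS} revised their work, and Kucera and Pillay \cite{KP} carried it over to uncountable languages. These papers draw consequences from saturation: the theory is superstable and nonmultidimensional, and its large models are algebraic over independent realizations of weight one types. They determine which varieties occur only in the case of modules. Large free left \(R\)-modules are saturated exactly when \(R\) is left perfect and right coherent \cite[Theorem 3.15]{KP}. Kucera and Pillay ask for a classification in general, for a structure theorem in terms of a module part and a combinatorial part, and for a relative quantifier elimination \cite[Questions 4.4, 4.8, 4.9]{KP}.

Our aim is to answer these questions. In the terminology of Section \ref{defs}, the classification reads as follows.
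\begin{quote}\em
The large free algebras of a variety are saturated if and only if the variety is perfect and coherent, and every indecomposable Sard retract of the free algebra is a factor of it.
\end{quote}
The last condition is automatic in any variety with a Taylor term, but it cannot be omitted in general. Saturation is also equivalent to universality, which reverses one of the implications considered by Pillay and Rothmaler \cite[\S3.1]{PR}.

The result for modules depends on work of Bass \cite{Bass}, Chase \cite{Chase} and Sabbagh--Eklof \cite{SE}, and most of our effort goes into proving versions of their theorems with no hypothesis on the variety. For acts over a monoid, perfectness was characterized by Isbell \cite{Isbell} and Fountain \cite{Fountain}, and the axiomatizability results of Stepanova, Bulman-Fleming and Gould are surveyed in \cite{Gould}. Perfect varieties in general were considered by Borceux and Rosick\'y \cite{BR}, and coherence by Beke, Karazeris and Rosick\'y \cite{BKR}. Recently Hyttinen, Paolini and Quadrellaro \cite{HPQ} gave a sufficient algebraic condition for free algebras to be unsuperstable.

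Several of our methods are adapted from elsewhere. The use of polynomial retracts and of twin polynomials comes from the theory of finite algebras \cite{Kearnes,KearnesL,Kiss}, and Proposition \ref{affine} is an infinite analogue of P\'alfy's theorem \cite{Palfy}. Proposition \ref{necessity} combines Bass's test modules, a ladder system argument of the kind found in \cite{EM}, and the transfinite iteration by which Enochs \cite{Enochs} constructs covers. Stability theory enters only in Section \ref{struct}, where our reference is \cite[Chapter 1]{GST}.

\subsection{The definitions}\label{defs}

Throughout, \(\V\) is a nontrivial variety in a finitary language \(L\), and \(\tau=|L|+\aleph_0\). Algebras are nonempty members of \(\V\), and \(F(X)\) is the free algebra on \(X\). We fix a countably infinite set \(Y\) and put
\[
\Omega=F(Y),\qquad \Omega[X]=F(Y\sqcup X),\qquad T=\Th(\Omega).
\]
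Recall that \(F(X)\preceq F(X')\) whenever \(X\subseteq X'\) are infinite. An embedding is \emph{pure} if it reflects positive primitive (pp) formulas.

A \emph{polynomial map} \(\Omega^m\to\Omega^n\) is one given by terms with finitely many parameters from \(Y\). It is a \emph{term map} if no parameters are needed.

\begin{defn}
An algebra is \emph{projective} if it has a split embedding into a free algebra, and \emph{flat} if it is a directed colimit of finitely generated free algebras.

\(\V\) is \emph{perfect} if every flat algebra is projective.

\(\V\) is \emph{coherent} if the solution set in \(\Omega\) of any finite system of equations without parameters is a finite, possibly empty, union of images of term maps.
\end{defn}

Thus coherence says that every unification problem has a finite complete set of unifiers.

\begin{defn}
An \emph{image} is the image of a polynomial map. A \emph{retract} is the image of an idempotent polynomial map \(\Omega^n\to\Omega^n\), for some \(n\geq0\). A \emph{map} defined on a retract always means the restriction of a polynomial map; isomorphisms and sections are understood accordingly.

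A retract is \emph{trivial} if it is a singleton. It is \emph{indecomposable} if it is nontrivial and not isomorphic to a product of two nontrivial retracts. A map \(g:U\to P\) is a \emph{projection} if some isomorphism \(U\cong P\times R\) turns it into the first coordinate map. We then call \(P\) a \emph{factor} of \(U\).
\end{defn}

The letters \(B,C,H,P,Q,R,U\) denote retracts. Note that a retract is only a subset of \(\Omega^n\), and need not be a subalgebra.

\begin{defn}
We consider three chain conditions on \(\V\).
\begin{itemize}
\item[(C1)] For each \(n\), the images in \(\Omega^n\) satisfy the descending chain condition.
\item[(C2)] For each map \(u:\Omega^n\to\Omega^n\), the kernels of \(u,u^2,u^3,\dots\) are eventually equal.
\item[(C3)] There is no infinite sequence \(P_0\leftarrow P_1\leftarrow\cdots\) of non-injective surjections between indecomposable retracts.
\end{itemize}
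\end{defn}

\begin{defn}
For a map \(g:U\to P\), let \(Z_g\subseteq U\) be the union of the images of all sections of \(g\). A point \(a\in P\) is a \emph{regular value} of \(g\) if \(g^{-1}(a)\subseteq Z_g\). We call \(P\) a \emph{Sard} retract if any finitely many maps into \(P\) have a common regular value.
\end{defn}

For left modules over a ring, retracts correspond to finitely generated projective modules. Condition (C1) is then the descending chain condition on finitely generated submodules of the free right modules of finite rank.

\begin{exm}\label{unary}
Let \(\V\) have unary operations \(f_i\), \(i<\omega\), and the laws \(f_if_jx=f_jx\). A free algebra is a disjoint union of sets \(\{x,f_0x,f_1x,\dots\}\). A model of \(T\) consists of a free algebra and some further fixed points, so it is projective. By Theorem \ref{chase} below, \(\V\) is perfect and coherent. However, all free algebras omit the type of a further fixed point. So the theorem for modules does not generalize verbatim. The obstruction is the Sard retract \(f_0(\Omega)\).

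If we keep only \(f_0\) and \(f_1\), then the free algebras of infinite rank are saturated. Here \(f_0x\) and \(f_1x\) satisfy the same pp formulas and have different types. So there is in general no elimination down to Boolean combinations of pp formulas.
\end{exm}

\begin{exm}\label{stillman}
Fix a finite field and \(d\geq2\). Let \(\V\) consist of the graded algebras \(A_1\oplus\dots\oplus A_d\) over this field with a commutative associative multiplication, the homogeneous components being named by unary operations. Then \(F(X)\) is the part in degrees \(1,\dots,d\) of a polynomial ring with \(|X|\) variables in each of these degrees.

In their proof of Stillman's conjecture, Erman, Sam and Snowden \cite{ESS} show that the graded ultrapower of the standard graded polynomial ring in countably many variables over a perfect field is a polynomial ring. For a nonprincipal ultrafilter on \(\omega\) it has \(2^{\aleph_0}\) variables in each positive degree, since there are arbitrarily large spaces of forms whose nonzero members have arbitrarily large strength. So \(\V\) has an \(\aleph_1\)-saturated free algebra. In particular, a saturated free algebra with a group reduct need not be polynomially equivalent to a module.
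\end{exm}

\subsection{Basic facts}

\begin{fac}\label{flat}
An algebra \(A\) is flat iff whenever a tuple \(\bar a\) in \(A\) solves a finite system of equations \(E\), we can write \(\bar a=t(\bar b)\), where \(\bar b\) is in \(A\) and \(t\) is a tuple of terms such that \(E(t(\bar z))\) consists of laws of \(\V\).
\end{fac}

This standard criterion says that the homomorphisms from finitely generated free algebras to \(A\) form a filtered category. It shows that flatness passes to directed colimits and to pure subalgebras.

Let \(B\) be the image of an idempotent \(e\). A point \(e(\bar y)\) is \emph{generic} in \(B\) if \(\bar y\) is a tuple of distinct members of \(Y\) which are not parameters of the finitely many maps and retracts under discussion. An equation in \(\bar y\) remains true when arbitrary elements are substituted for \(\bar y\). We use this constantly, most often in the following form.

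\begin{lemma}\label{generic}
\begin{enumerate}
\item Let \(f:B\times U\to\Omega^n\) and \(g:B\times U'\to\Omega^n\). If \(f(y,U)\subseteq g(y,U')\) for a generic \(y\in B\), then there is a map \(s:B\times U\to U'\) with \(f(b,x)=g(b,s(b,x))\) for all \(b,x\).
\item If \(\im f\subseteq\im g_1\cup\dots\cup\im g_m\), then \(f\) factors through some \(g_i\). In particular, surjections between retracts have sections, and bijections are isomorphisms.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), choose \(x\) so that \((y,x)\) is generic in \(B\times U\). Then \(f(y,x)=g(y,s)\) for some \(s\in U'\). Write \(s\) as a polynomial in the generators used for \((y,x)\), and substitute. For (b), the value of \(f\) at a generic point lies in some \(\im g_i\), and we argue in the same way.
\end{proof}

\section{Perfect varieties}

\begin{context}
In Sections \ref{retracts} and \ref{flatstr}, \(\V\) satisfies (C1) and (C2). For an image \(W\subseteq\Omega^n\), we write \(\rk W\) for its foundation rank among the images in \(\Omega^n\), ordered by inclusion.
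\end{context}

\subsection{Retracts}\label{retracts}

A \emph{cover} of an image \(W\) is a surjection \(\pi:H\to W\) from a retract, such that any map \(h:U\to H\) with \(\pi h\) onto \(W\) is onto \(H\).

\begin{lemma}\label{fitting}
\begin{enumerate}
\item Every surjection \(U\to U\) is bijective. This uses only \textup{(C1)}.
\item For every \(u:U\to U\), some \(u^k(U)\) with \(k\geq1\) is a retract.
\item Every image has a cover.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A section \(s\) is injective, and \(s^k(U)=s^{k+1}(U)\) for some \(k\). So \(s\) is onto.

(b) In any variety, if \(a:\Omega^n\to\Omega^n\) permutes its image, then that image is a retract. Indeed \(a=a^2b\) for some \(b\), and \(ab\) is the identity on \(\im a\). Now compose \(u\) with a retraction onto \(U\). By (C1) and (C2), some power of the composite permutes its image.

(c) Let \(W=\pi(\Omega^n)\), and let \(H\subseteq\Omega^n\) be a minimal retract with \(\pi(H)=W\). If \(\pi h\) is onto \(W\), then \(\pi=\pi hs\) on \(H\) for some \(s\). Thus \(\pi\) maps each \((hs)^k(H)\) onto \(W\). By (b) and minimality, \(h\) is onto.
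\end{proof}

\begin{lemma}[Twins]\label{twin}
\begin{enumerate}
\item Let \(f:B\times U\to W\), where \(W\) is an image. If \(f(c,U)=W\) for some \(c\in B\), then \(f(b,U)=W\) for all \(b\in B\).
\item Let \(e:B\times U\to U\) be such that every \(e_b=e(b,\cdot)\) is idempotent. Then \(e_b\) maps \(e_c(U)\) bijectively onto \(e_b(U)\), for all \(b,c\).
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write \(f_b=f(b,\cdot)\). Suppose first that \(W=U\) and \(f_c\) is the identity. Take generic points \(y_0,y_1,\dots\) of \(B\), on disjoint tuples of generators. By (C1), for some \(k\),
\[
f_{y_0}\cdots f_{y_{k-1}}(U)\subseteq f_{y_0}\cdots f_{y_{k-1}}f_{y_k}(U).
\]
By Lemma \ref{generic} this holds for all values of the \(y_i\). The values \(c,\dots,c,b\) give \(U\subseteq f_b(U)\).

In general, write \(f=\pi f'\) for a cover \(\pi:H\to W\). Then \(f'_c\) is onto \(H\) and has a section \(s\). By the first case every \(f'_bs\) is onto \(H\).

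(b) By (a) and Lemma \ref{fitting}(a), \(e_ce_b\) permutes \(e_c(U)\), as it does so for \(b=c\). Symmetrically, \(e_be_c\) permutes \(e_b(U)\).
\end{proof}

We may therefore say that a map \(U_1\times\dots\times U_m\to P\) is \emph{onto in the variable} \(x_j\), without specifying the values of the other variables. The same goes for \emph{bijective in} \(x_j\), which amounts to being onto in \(x_j\) with \(U_j\cong P\). A map which is bijective in some variable is a projection.

\begin{lemma}\label{proj}
Let \(h:U'\to U\) be onto and let \(g:U\to P\). If \(gh\) is a projection, then so is \(g\).
\end{lemma}

\begin{proof}
We may assume that \(U'=P\times Q\) and \(gh(p,q)=p\). Let \(s\) be a section of \(h\). The idempotent \(sh\) has the form \((p,q)\mapsto(p,e_p(q))\). Fix \(c\in P\). By Lemma \ref{twin}(b), \(sh\) maps \(P\times e_c(Q)\) bijectively onto \(\im sh=s(U)\). So \(h\) restricts to the required isomorphism \(P\times e_c(Q)\cong U\).
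\end{proof}

For \(f:B\times U\to\Omega^n\), put \(\rho(f)=\rk f(y,U)\), where \(y\) is generic in \(B\). By the symmetry of \(Y\), the generators used for \(y\) do not matter. Call \(f\) \emph{reduced} in its last variable if there is no retract \(U_0\subsetneq U\) with \(f(b,U_0)=f(b,U)\) for all \(b\).

\begin{lemma}\label{rank}
\begin{enumerate}
\item \(\rho(f)=\max_{b\in B}\rk f(b,U)\).
\item Suppose that \(f\) is reduced, and that \(g:B\times C\times U'\to U\) is not onto in its last variable. Let \(f'((b,c),x)=f(b,g(b,c,x))\). Then \(\rho(f')<\rho(f)\).
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We use induction on \(\rho(f)\). An image properly contained in \(f(b,U)\) has the form \(f(b,h(U'))\). Take \(y\) generic for \(h\) as well. Then \(f(y,h(U'))\subsetneq f(y,U)\) by Lemma \ref{generic}. By induction,
\(\rk f(b,h(U'))\leq\rk f(y,h(U'))<\rho(f)\).

(b) Otherwise \(f'((y,z),U')=f(y,U)\) for generic \((y,z)\). So for some \(s\), the maps \(u_{b,c}(x)=g(b,c,s(b,c,x))\) satisfy \(f(b,u_{b,c}(x))=f(b,x)\). Fix \(b_0,c_0\), and choose \(k\geq1\) so that \(U_0=u_{b_0,c_0}^k(U)\) is a retract. It is properly contained in \(U\). For any fixed \(b\), the map \((b',x)\mapsto f(b,u_{b',c_0}^k(x))\) takes values in \(f(b,U)\), and is onto it when \(b'=b\). By Lemma \ref{twin}, \(f(b,U_0)=f(b,U)\). So \(f\) is not reduced.
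\end{proof}

\begin{defn}
A nontrivial retract \(P\) is \emph{local} if every surjection \(U_1\times U_2\to P\) is onto in one of its two variables.
\end{defn}

The same then holds for any finite number of variables. Local retracts are clearly indecomposable. Write \(Q\geq P\) if there is a surjection \(Q\to P\). If \(P\geq Q\geq P\), then every such surjection is bijective by Lemma \ref{fitting}(a). So \(\geq\) is a partial order on isomorphism types.

\begin{lemma}[Exchange]\label{exchange}
If \(P,Q_1,\dots,Q_m\) are local, then every projection \(g:\prod_j Q_j\to P\) is bijective in some variable.
\end{lemma}

\begin{proof}
Let \((\varphi_j)_j:P\times R\to\prod Q_j\) be an isomorphism whose composite with \(g\) is the first coordinate map. Fix \(r\in R\). The map
\[
(p_1,\dots,p_m)\mapsto g(\varphi_1(p_1,r),\dots,\varphi_m(p_m,r))
\]
is onto \(P\), and so is onto in some \(p_j\). Fixing the other arguments of \(g\) accordingly, we get \(g_j:Q_j\to P\) such that \(g_j\varphi_j:P\times R\to P\) is bijective in its first variable. As \(\varphi_j\) is onto, \(g_j\) is a projection by Lemma \ref{proj}. As \(Q_j\) is indecomposable, \(g_j\) is bijective.
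\end{proof}

\begin{thm}\label{KS}
Every retract is isomorphic to a finite product of local retracts, which are unique up to order and isomorphism. In particular, indecomposable retracts are local.
\end{thm}

\begin{proof}
For existence, it is enough by (C1) to find a projection from a given nontrivial retract \(U\) onto a local one, since its fibres are smaller retracts.

For a surjection \(f:U_1\times\dots\times U_m\to U\), let \(\rho_i\) be the value of \(\rho\) when the \(i\)-th variable is treated as the last. Choose \(f\) so that the natural sum of the ordinals \(\omega^{\rho_i}\) is least. No \(U_i\) is trivial, or we could omit it. By Lemma \ref{rank}(a), shrinking the \(U_i\) does not increase any \(\rho_j\). So by (C1) we may assume that \(f\) is reduced in every variable.

Suppose that we substitute for the \(i\)-th variable a map \(U'_1\times\dots\times U'_l\to U_i\) which is onto in none of its variables. By Lemma \ref{rank}, \(\rho_i\) is replaced by \(l\) smaller ordinals, and the other \(\rho_j\) do not increase. So the resulting map is not onto \(U\). Taking \(l=2\), we see that each \(U_i\) is local. Taking \(l=1\), we see that if \((s_1,\dots,s_m)\) is a section of \(f\), then each \(s_i:U\to U_i\) is onto.

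Choose \(i\) with \(U_i\) maximal among \(U_1,\dots,U_m\) for \(\geq\). The surjection \(s_if\) is onto in some variable, and by maximality it is bijective in that variable. So \(s_if\) is a projection, and by Lemma \ref{proj} so is \(s_i\).

For uniqueness, suppose \(\prod Q_j\cong P\times R\) with \(P\) and the \(Q_j\) local. The projection to \(P\) is bijective in some variable \(x_j\). Thus \(Q_j\cong P\), and a fibre is isomorphic both to \(R\) and to \(\prod_{i\neq j}Q_i\). Now use induction.
\end{proof}

\begin{defn}
A local retract \(P\) is \emph{affine} if some map \(P\times P\to P\) is bijective in each variable, and \emph{combinatorial} otherwise. The \emph{induced algebra} on a retract \(U\) has as its operations all the maps \(U^n\to U\).
\end{defn}

\begin{prop}\label{affine}
Let \(P\) be affine. Put \(a\mathrel\theta b\) if some image properly contained in \(P\) contains both \(a\) and \(b\).
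\begin{enumerate}
\item The induced algebra on \(P\) has loop operations, \(\theta\) is a congruence on it, and \(P/\theta\) is polynomially equivalent to a nonzero vector space over a division ring \(D\).
\item Every \(g:P\times B\to P\) has a \emph{slope} \(\lambda\in D\), such that \(g(x,b)\equiv\lambda x+g(0,b)\) modulo \(\theta\) for all \(x,b\). The slope is nonzero iff \(g\) is bijective in \(x\).
\item Every retract properly contained in \(P\) is trivial. Hence \(P\geq Q\) implies \(P\cong Q\) for nontrivial \(Q\).
\end{enumerate}
\end{prop}

\begin{proof}
There is a quasigroup operation on \(P\), and a principal isotope of it is a loop \((P,+,0)\). The two divisions are maps, by Lemma \ref{generic}(b). Define \(x-y\) by \((x-y)+y=x\).

If \(W_1,\dots,W_n\subsetneq P\) are images and \(f:P^n\to P\), then \(f(W_1\times\dots\times W_n)\neq P\). Otherwise, by locality, a map \(P\to P\) would carry some \(W_i\) onto \(P\), against Lemma \ref{fitting}(a). So \(\theta\) is reflexive and compatible with the operations. Since loops have a Mal'cev term, \(\theta\) is a congruence.

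\medskip\noindent\emph{Claim 1:} If \(h:P\times P\to P\) is bijective in the first variable and not onto in the second, then \(x\mapsto h(x,x)\) is bijective.

Let \(k(z,w)\) be the solution \(y\) of \(h(y,z)=w\). If \(k\) were onto in \(z\), then \(h\) would be onto in \(z\). Since \(k(x,h(x,x))=x\), the map \((z,x)\mapsto k(z,h(x,x))\) is onto, and so it must be onto in \(x\). As \(k(z,\cdot)\) is bijective, the claim follows.

\medskip\noindent\emph{Claim 2:} A generic point of \(P\) is not \(\theta\)-related to \(0\).

Suppose that a proper image contains both. Display the generators of the generic point, and substitute an arbitrary \(p\in P\) for them. We get maps \(f:P\times U\to P\) and \(u,v:P\to U\) with \(f(p,u(p))=p\) and \(f(p,v(p))=0\). By Lemma \ref{twin}, \(f\) is not onto in its second variable, so it is bijective in the first. Then \(h(p,p')=f(p,v(p'))\) contradicts Claim 1.

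\medskip
Given \(g:P\times B\to P\), fix \(c\in B\) and put \(\lambda(x)=g(x,c)-g(0,c)\). The map \(x\mapsto(g(x,b)-g(0,b))-\lambda(x)\) fixes \(0\), and it is constant when \(b=c\). So it is never onto, and all its values are congruent to \(0\). That is,
\[
g(x,b)\equiv\lambda(x)+g(0,b)\pmod\theta .
\]
Applied to \((x+b)+b'\) and to \(b+x\), this shows that \(P/\theta\) is an abelian group. Applied to \(\mu(x+b)\), it shows that every map \(\mu:P\to P\) fixing \(0\) induces an endomorphism. These endomorphisms form a ring \(D\). If \(\mu\) is onto it is invertible, and otherwise it induces \(0\). So \(D\) is a division ring, and (b) holds. Applying (b) to one variable at a time gives (a).

Finally, if \(e:P\to P\) is idempotent and not onto, then \(x\mapsto x-e(x)\) is bijective by Claim 1 and vanishes on \(e(P)\). This gives (c).
\end{proof}

\subsection{The structure of flat algebras}\label{flatstr}

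An \emph{\(\Omega\)-algebra} is an algebra \(A\) together with a homomorphism \(\Omega\to A\). These form a variety whose free algebras are the \(\Omega[X]\). Its terms are the polynomials, and its laws are the polynomial identities true in \(\Omega\). We say \emph{flat over} \(\Omega\) for flat in this variety.

For a retract \(U=e(\Omega^n)\), let \(U(A)=e(A^n)\) be the set of \emph{points} of \(U\) in \(A\). Maps act on points. Let \(\Omega[U]\) be the \(\Omega\)-algebra presented by \(\bar x=e(\bar x)\). It has a split embedding into \(\Omega[\bar x]\). In this subsection \(A\) is flat over \(\Omega\). By Fact \ref{flat}, whenever \(f(a)=g(a)\) for a point \(a\), we can write \(a=h(w)\) with \(fh=gh\).

\begin{defn}
A point \(a\in U(A)\) is \emph{pure} if, whenever \(a=h(w)\) with \(h:U'\to U\) and \(w\in U'(A)\), the map \(h\) is onto. It is \emph{primitive} if, in addition, \(h\) is a projection whenever \(w\) is pure.

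A family \(\bb\) of points is \emph{primitive} if each finite subfamily \(b\) is primitive as a point of the product. A point \(u\) is \emph{pure over} \(\bb\) if each \((b,u)\) is pure. A \emph{frame} is a primitive family of points of local retracts whose coordinates generate \(A\) over \(\Omega\).
\end{defn}

\begin{lemma}\label{points}
\begin{enumerate}
\item Let \(w\) be pure. If \(f(w)=g(w)\) then \(f=g\). If \(f(w)=g(w')\) then \(\im f\subseteq\im g\). Hence surjections take pure points to pure points.
\item Let \(\bb\) be a primitive family, possibly empty. Every point has the form \(f(b,u)\), with \(b\) a finite subfamily and \(u\) pure over \(\bb\).
\item Projections take primitive points to primitive points.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In the first case \(w=h(v)\) with \(fh=gh\). In the second, \((w,w')=(h(v),h'(v))\) with \(fh=gh'\). In both, \(h\) is onto.

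(b) Write the given point as \(f(b,u)\), with \(b\) a finite subfamily and \(u\) any point, so that \(\rho(f)\) is least. By Lemma \ref{generic}(a) and (C1) we may take \(f\) reduced. If \(\bb\) is empty and \(u=h(w)\), then \(h\) is onto by Lemma \ref{rank}(b), as required.

In general, let \(b'\) be a further finite subfamily, and suppose \((b,b',u)=h(w)\). To show that \(h\) is onto, we may assume by the previous case that \(w\) is pure. As \((b,b')\) is primitive, we may then assume that \(w=(b,b',v)\) and \(h(y,y',x)=(y,y',g(y,y',x))\). The given point equals \(f(b,g(b,b',v))\), so \(g\) is onto in \(x\) by Lemma \ref{rank}(b). Thus \(h\) is onto. Smaller subfamilies are covered by (a).

(c) Let \((a,b)\) be primitive. Then \(a\) is pure by (a). Suppose \(a=h(w)\) with \(w\) pure, and write \((w,b)=(k(v),k'(v))\) with \(v\) pure. Then \(k\) is onto and \((hk,k')\) is a projection. So \(hk\) is a projection, and Lemma \ref{proj} applies.
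\end{proof}

\begin{lemma}\label{extend}
Let \(\bb\) be primitive, \(P\) local, and \(u\in P(A)\) pure over \(\bb\). Suppose that no local \(Q>P\) has a point pure over \(\bb\). Then the family \(\bb u\) is primitive.
\end{lemma}

\begin{proof}
Let \((b,u)=h(w)\) with \(w\) pure. By Lemma \ref{points}(b) and Theorem \ref{KS}, \(w=k(b,b',v)\), where \(v=(v_1,\dots,v_m)\) is pure over \(\bb\) and each \(v_j\) is a point of a local retract \(Q_j\). The map \(k\) is onto. By Lemma \ref{points}(a), \(hk\) has the form
\[
hk(y,y',x)=(y,g(y,y',x)).
\]
Since \((b,b',u)\) is pure, \(g\) is onto in \(x\), and hence in some \(x_j\). Now \(Q_j\geq P\) and \(v_j\) is pure over \(\bb\), so \(g\) is bijective in \(x_j\). Thus \(hk\) is a projection, and therefore so is \(h\).
\end{proof}

Let \(\bb\) be a frame and \(a\) a primitive point of a local retract. Then \(a=g(b)\) for a finite subfamily \(b\) and a projection \(g\), which is unique up to dummy variables. Let \(\supp(a)\) be the set of members of \(b\) in whose variable \(g\) is bijective. It is nonempty by Lemma \ref{exchange}.

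\begin{thm}\label{frames}
Assume \textup{(C1)--(C3)}, and let \(A\) be flat over \(\Omega\).
\begin{enumerate}
\item Every primitive family of points of local retracts extends to a frame.
\item A family \(b_i\in P_i(A)\), with the \(P_i\) local, is a frame iff it exhibits \(A\) as the coproduct of the \(\Omega\)-algebras \(\Omega[P_i]\).
\item Let \(\bb\) be a frame and \(a\) a primitive point of a local retract. Replacing any member of \(\supp(a)\) by \(a\) gives a frame. For \(\bb'\subseteq\bb\), the family \(\bb'a\) is primitive iff \(\supp(a)\not\subseteq\bb'\).
\item For each local \(P\), the cardinality of \(\{i:P_i\cong P\}\) is the same for all frames of \(A\).
\end{enumerate}
\end{thm}

\begin{proof}
(a) Extend the family to a maximal such family \(\bb\). If \(\bb\) does not generate \(A\), then by Lemma \ref{points}(b) some nontrivial retract has a point pure over \(\bb\). So does each of its local factors. By (C3), some local retract is maximal with this property, and Lemma \ref{extend} contradicts the choice of \(\bb\).

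(b) For a frame, the homomorphism from the coproduct is onto, and it is injective by Lemma \ref{points}(a). Conversely, in the coproduct, two maps that agree at a finite subfamily are equal, as we see by applying homomorphisms to \(\Omega\). If \(b=h(w)\), write \(w=k(b,b')\). Then \(hk\) is a coordinate projection, so \(h\) is onto. If \(w\) is pure then \(k\) is onto, and \(h\) is a projection by Lemma \ref{proj}.

(c) The replacement is effected by an isomorphism of finite products, so it gives a frame. This also proves one direction of the equivalence. Conversely, suppose that \(\bb'a\) is primitive. Write \(a=g(b',b'')\), with \(b'\) in \(\bb'\) and \(b''\) outside it. Then \((y',y'')\mapsto(y',g(y',y''))\) is a projection. So \(g(c,\cdot)\) is a projection for any constant \(c\), and by Lemma \ref{exchange} \(\supp(a)\) meets \(b''\).

(d) Let \(\bb,\cc\) be frames, and let \(\bb_P,\cc_P\) consist of their members of type \(P\). Every finite part of \(\bb_P\) is a projection of a finite part of \(\cc\). So \(|\bb_P|\leq|\cc_P|\) by Theorem \ref{KS} if \(\cc_P\) is finite. Suppose that \(|\bb_P|>|\cc_P|\geq\aleph_0\). Then some \(a\in\bb_P\) is not needed to express any member of \(\cc_P\) in terms of \(\bb\). Each finite part of \(\cc_P\) is therefore a projection of a finite part of \(\bb\setminus\{a\}\), and \(\cc_Pa\) is primitive by Lemma \ref{points}(c). This contradicts (c) for the frame \(\cc\).
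\end{proof}

\subsection{The theorems of Bass and Chase}

We now drop the standing assumptions (C1) and (C2).

\begin{prop}\label{necessity}
Suppose that every flat algebra of cardinality at most \(\tau^+\) embeds purely in a free algebra. Then \textup{(C1)} and \textup{(C2)} hold. If moreover \(\V\) is perfect or coherent, then \textup{(C3)} holds.
\end{prop}

\begin{proof}
We begin with an observation.
\begin{quote}
\((*)\) Let \(A\), of cardinality at most \(\tau^+\), be the colimit of a chain of free algebras \(G_\xi\). Let \(\bar a_\xi\in G_\xi\) be compatible finite tuples, with image \(\bar a\) in \(A\). Then for some \(\xi\) there is a homomorphism \(A\to G_\xi\) taking \(\bar a\) to \(\bar a_\xi\).
\end{quote}
To see this, embed \(A\) purely in \(F(X)\) and write \(\bar a=t(\bar x)\), with \(\bar x\) distinct members of \(X\). By purity \(\bar a=t(\bar b)\) for some \(\bar b\) in \(A\), so \(\bar a_\xi=t(\bar b_\xi)\) at some stage. Send \(\bar x\) to \(\bar b_\xi\).

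\medskip\noindent\emph{Claim 1:} A descending chain \(\im g_0\supseteq\im g_1\supseteq\cdots\) stabilizes if all the \(g_k\) have their parameters in one finite tuple \(\bar c\) from \(Y\).

Write \(g_{k+1}=g_kf_k\). We may take \(\bar c\) nonempty, and then replace any other parameters of \(f_k\) by a member of \(\bar c\). Let \(G_k=F(\bar c,\bar x_k)\), with transition homomorphisms fixing \(\bar c\) and sending \(\bar x_k\) to \(f_k(\bar x_{k+1})\). Let \(\bar a_k=(\bar c,g_k(\bar x_k))\). By \((*)\) there is \(m\) such that for every \(k\), some homomorphism \(G_k\to G_m\) takes \(\bar a_k\) to \(\bar a_m\). This says that \(g_m\) factors through every \(g_k\).

\medskip\noindent\emph{Claim 2:} (C1) holds.

Let \(W_k=\im g_k\), with \(g_{k+1}=g_kf_k\) and no restriction on the parameters. Enumerate \(Y\) as \((y_i)_{i<\omega}\). Let \(S\) be the set of ordinals below \(\tau^+\) of cofinality \(\omega\), and choose for each \(\delta\in S\) an increasing cofinal sequence \((\delta_i)_{i<\omega}\). Take new generators \(y_{\alpha,i}\), for \(\alpha<\tau^+\) and \(i<\omega\). A superscript \(\delta\) will indicate that each \(y_i\) has been replaced by \(y_{\delta_i,i}\).

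Let \(A\) be generated by the \(y_{\alpha,i}\) and by tuples \(\bar x_{\delta,k}\), for \(\delta\in S\) and \(k<\omega\), subject to
\[
\bar x_{\delta,k}=f_k^\delta(\bar x_{\delta,k+1}).
\]
It is flat: it is the directed colimit, over \(k<\omega\) and finite \(S_0\subseteq S\), of the free algebras on all the \(y_{\alpha,i}\) and the \(\bar x_{\delta,k}\) with \(\delta\in S_0\). The tuple \(\bar a_\delta=g_k^\delta(\bar x_{\delta,k})\) does not depend on \(k\).

Embed \(A\) purely in \(F(X)\). Fix an expression for each \(y_{\alpha,i}\), and let \(X_\delta\) be the set of members of \(X\) used for \(\alpha<\delta\). Write \(\bar a_\delta=t_\delta(\bar u_\delta,\bar v_\delta)\), with \(\bar u_\delta\) in \(X_\delta\) and \(\bar v_\delta\) distinct members of \(X\setminus X_\delta\). By Fodor's lemma and counting, there are \(\delta<\varepsilon\) in \(S\) with \(t_\delta=t_\varepsilon\) and \(\bar u_\delta=\bar u_\varepsilon\). So an endomorphism of \(F(X)\) fixes \(X_\delta\) and takes \(\bar a_\delta\) to \(\bar a_\varepsilon\). Hence, for every \(k\), \(\bar a_\varepsilon\) is a value of \(g_k^\delta\) in \(F(X)\), and by purity in \(A\). In one of the free algebras of the directed system we therefore have
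\[
g_m^\varepsilon(\bar x_{\varepsilon,m})=g_k^\delta(\bar s)
\]
for some \(m=m(k)\) and some \(\bar s\).

Choose \(l\) with \(\delta_i\neq\varepsilon_i\) for \(i\geq l\). Let \(\sigma\) fix \(y_i\) for \(i<l\) and send the other \(y_i\) to \(y_0\). Let \(W'_k\) be the image of the map obtained by applying \(\sigma\) to the parameters of \(g_k\). Substituting \(y_i\) for \(y_{\varepsilon_i,i}\) and \(\sigma y_i\) for \(y_{\delta_i,i}\) in the last equation gives \(W_{m(k)}\subseteq W'_k\). The opposite substitution gives \(W'_{m(k)}\subseteq W_k\). The descending chain \((W'_k)\) stabilizes by Claim 1, and hence so does \((W_k)\).

\medskip\noindent\emph{Claim 3:} Every image \(W=f(\Omega^n)\) has a cover.

Among the maps \(a:\Omega^n\to\Omega^n\) with \(fa=f\), choose one whose image \(H\) is minimal. Then \(\im av=H\) whenever \(fv=f\). Let \(\bar c\) contain the parameters of \(f\) and \(a\). Put \(G=F(\bar c,\bar x)\) and \(\bar d=(\bar c,f(\bar x))\), and let \(\alpha\) be the endomorphism of \(G\) that fixes \(\bar c\) and sends \(\bar x\) to \(a(\bar x)\). Any endomorphism of \(G\) fixing \(\bar d\) is given by some \(v\) with \(fv=f\). It is injective on \(\alpha(G)\), because \(pav=qav\) implies \(pa=qa\) for all polynomials \(p,q\).

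We build a chain \((G_\xi)_{\xi\leq\tau^+}\) of copies of \(G\), with transition homomorphisms fixing \(\bar d\). At successor steps we use \(\alpha\). At limit steps, \((*)\) gives a homomorphism from the colimit to \(G\) that preserves \(\bar d\). The images of the \(G_\xi\) in \(G_{\tau^+}\) increase, and \(|G|\leq\tau\), so two consecutive ones coincide. That is, \(\nu\alpha^2(G)=\nu\alpha(G)\), where \(\nu\) is some transition \(G_{\xi+2}\to G_{\tau^+}\). As \(\nu\) is injective on \(\alpha(G)\), we get \(\alpha^2(G)=\alpha(G)\).

Thus \(a=pa^2\) for some map \(p\), and \(a\) is injective on \(H\). Also \(a(H)=H\). So \(H\) is a retract, as in the proof of Lemma \ref{fitting}(b). If \(h\) is a map into \(H\) with \(fh\) onto \(W\), then \(f=fhs\) for some \(s\), and \(\im hs=H\) by minimality. So \(f\) restricted to \(H\) is a cover.

\medskip\noindent\emph{Claim 4:} (C2) holds.

Given \(u\), choose a power \(a\) of \(u\) with \(\im a^2=\im a=W\). Write \(a=\pi a'\) for a cover \(\pi:H\to W\). Then \(\pi a'\pi\) is onto \(W\), so \(a'\pi\) is onto \(H\), and is bijective by Lemma \ref{fitting}(a). Hence \(\pi\) is injective, and so is \(a\pi=\pi a'\pi\). Thus \(a\) is injective on \(W\), which means that \(a\) and \(a^2\) have the same kernel.

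\medskip\noindent\emph{Claim 5:} If \(\V\) is perfect or coherent, then (C3) holds.

The results of Section \ref{retracts} are now available. Let \(\pi_n:P_{n+1}\to P_n\) be surjections between local retracts, and choose sections for them. In these maps, and in the idempotents defining the \(P_n\), replace all the parameters by a single variable \(y\). For each \(y\in\Omega\) we get split surjections \(\pi^y_n:P^y_{n+1}\to P^y_n\), and \(P^y_n\cong P_n\) by Lemma \ref{twin}(b). It suffices to show that some \(\pi^y_n\) is injective, for then \(P_{n+1}\cong P_n\) and \(\pi_n\) is injective.

Let \(G_n\) be the projective algebra presented by generators \(c,\bar a_n\) and the relations \(\bar a_n\in P_n^c\). Let \(A\) be the colimit along \(\bar a_n\mapsto\pi_n^c(\bar a_{n+1})\). It is flat, and the sections give retractions \(A\to G_n\). Embed \(A\) purely in \(F(X)\), and write
\[
c=\gamma(\bar x),\qquad \bar a_0=t_0(\bar x),\qquad \bar a_n=t_n(\bar x,\bar x'_n),
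\]
where \(\bar x\) and \(\bar x'_n\) are disjoint tuples from \(X\). By purity and the retraction onto \(G_n\), there are tuples of terms \(r_n,r'_n\) such that
\[
\gamma(r_n(y,p))=y,\qquad t_n(r_n(y,p),r'_n(y,p))=p\qquad(p\in P_n^y).
\]
Fix \(y\). The map \((p,\bar z)\mapsto t_n(r_n(y,p),\bar z)\) is onto \(P_n^y\). Its composite with \(P_n^y\to P_0^y\) is \(t_0(r_n(y,p))\), which does not depend on \(\bar z\). So the map is not onto in \(\bar z\), and by locality
\[
p\mapsto t_n(r_n(y,p),\bar z)\ \text{ permutes }P_n^y,\text{ for all }y,\bar z. \tag{$\dagger$}
\]

If \(\V\) is perfect, we can choose the embedding to have a retraction \(F(X)\to A\). It takes \(\bar x\) into some \(G_m\). We can then choose \(r_{m+1}(y,\cdot)\) to factor through \(\pi^y_m\), and \((\dagger)\) shows that \(\pi_m^y\) is injective.

Suppose instead that \(\V\) is coherent. Consider the term maps
\[
\Theta_n(\bar x,z)=(z,\gamma(\bar x),t_n(\bar x,z,\dots,z)).
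\]
By \((\dagger)\), \(\im\Theta_n=\{(z,y,p):p\in P_n^y\}\). Also \(\Theta_n\) is obtained from \(\Theta_{n+1}\) by applying \(\pi_n^y\) to the last component. So the kernels of the \(\Theta_n\) form a descending chain, and by coherence each is a finite union of images. Such chains stabilize: by Lemma \ref{generic}(b), a proper inclusion strictly decreases the natural sum of the ordinals \(\omega^{\rk W}\), where \(W\) runs over the maximal images in the union. When two consecutive kernels agree, the corresponding \(\pi_n^y\) is injective.
\end{proof}

\begin{thm}\label{bass}
A variety is perfect iff it satisfies \textup{(C1)}, \textup{(C2)} and \textup{(C3)}.
\end{thm}

\begin{proof}
The conditions are necessary by Proposition \ref{necessity}. Suppose they hold, and let \(A\) be flat. The coproduct \(A*\Omega\) is flat over \(\Omega\). By Theorem \ref{frames} it is a coproduct of \(\Omega\)-algebras \(\Omega[P_i]\), so it has a split embedding into some \(\Omega[X]\). The homomorphism \(A\to A*\Omega\) also splits. So \(A\) is projective.
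\end{proof}

\begin{thm}\label{chase}
The following are equivalent.
\begin{enumerate}
\item \(\V\) is perfect and coherent.
\item The projective algebras form an elementary class.
\item Every model of \(T\) of cardinality at most \(\tau^+\) embeds purely in a free algebra.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that \(\V\) is coherent. For each finite system \(E\), take a sentence \(\forall\bar x\,(E(\bar x)\to\bigvee_i\exists\bar z\ \bar x=t_i(\bar z))\), where the images of the \(t_i\) make up the solution set of \(E\) in \(\Omega\). By Fact \ref{flat}, these sentences and the laws of \(\V\) axiomatize the flat algebras. So (a) implies (b). Clearly (b) implies (c).

Assume (c). The models of \(T\) of cardinality at most \(\tau^+\) are flat, so \(\V\) is coherent by Fact \ref{flat} and compactness. Let \(A\) be flat, with \(|A|\leq\tau^+\). If \(\bar a\) in \(A\) solves a finite system \(E\), write \(\bar a=t(\bar b)\) as in Fact \ref{flat}. For distinct generators \(\bar y\), the tuple \(t(\bar y)\) solves \(E\) in \(\Omega\), and every pp formula true of it is true of \(\bar a\). By compactness, \(A\) embeds purely in a model of \(T\) of cardinality at most \(\tau^+\), and hence in a free algebra. By Proposition \ref{necessity} and Theorem \ref{bass}, \(\V\) is perfect.
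\end{proof}

\section{Saturated free algebras}

\subsection{The classification}

In the next three lemmas, \(\V\) is perfect and coherent.

\begin{lemma}\label{cohpar}
\begin{enumerate}
\item The solution set in \(\Omega\) of a finite system of polynomial equations is a finite union of images. Hence every \(N\succeq\Omega\) is flat over \(\Omega\).
\item For \(g:U\to P\), the set \(Z_g\) is the union of the images of finitely many maps \(k_j:P\times R_j\to U\) satisfying \(gk_j(p,r)=p\). If \(g\) is a term map \(\Omega^m\to\Omega^n\), we can take the \(k_j\) to be term maps.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let the system have parameters \(\bar c\), and let \(N\succeq\Omega\) be \(\aleph_0\)-saturated. By Theorem \ref{chase} we may assume that \(N\subseteq F(X)\), with a retraction \(r:F(X)\to N\). Choose a finite tuple \(\bar u\) from \(X\) with \(\bar c\) in \(F(\bar u)\). Write a solution in \(N\) as \(t(\bar u,\bar v)\), where \(\bar v\) lists further members of \(X\). It equals \(t(r\bar u,r\bar v)\). Moreover \(t(r\bar u,\bar w)\) is a solution for every \(\bar w\) in \(N\), since a homomorphism that agrees with \(r\) on \(\bar u\) fixes \(\bar c\). So the solution set in \(N\) is a union of images of maps \(t(r\bar u,\cdot)\). By saturation, finitely many suffice. Quantifying over \(r\bar u\) transfers this to \(\Omega\). The resulting description holds in every elementary extension of \(\Omega\), which gives the criterion for flatness.

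(b) Let \(e(\bar y)\) be generic in \(P\). By (a), \(g^{-1}(e(\bar y))\) is the union of the images of finitely many maps \(k_j(\bar y,\cdot)\), in which we display \(\bar y\). Substituting \(p\in P\) for \(\bar y\) gives \(k_j(p,r)\in U\) and \(gk_j(p,r)=p\). So each \(k_j(\cdot,r)\) is a section. Conversely, let \(s\) be a section. By the symmetry of \(Y\), we may assume that \(\bar y\) avoids its parameters. Then \(s(e(\bar y))=k_j(\bar y,r)\) for some \(j,r\), and substitution gives \(s(P)\subseteq k_j(P\times R_j)\). If \(g\) is a term map, we can treat the parameters of \(k_j\) as further coordinates of \(r\).
\end{proof}

The regular values of \(g\) are therefore defined in \(P\) by the formula
\[
\Reg_g(x):\qquad \forall u\in U\ \Bigl(g(u)=x\ \to\ \bigvee_j\exists r\in R_j\ \ u=k_j(x,r)\Bigr).
\]
For a term map \(g\), we choose this formula without parameters.

\begin{lemma}\label{regular}
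Let \(N\succeq\Omega\) and \(a\in P(N)\). Then \(a\) is primitive iff \(N\models\Reg_g(a)\) for all maps \(g\) into \(P\). Moreover, if \(a=g(u)\) with \(u\) pure and \(N\models\Reg_g(a)\), then \(g\) is a projection.
\end{lemma}

\begin{proof}
Suppose that \(a=g(u)\) and \(\Reg_g(a)\) holds. Then \(u=k_j(a,r)\) for some \(j\) and \(r\). Since \(gk_j\) is a projection, \(g\) is onto. If \(u\) is pure then \(k_j\) is onto, and \(g\) is a projection by Lemma \ref{proj}. This proves the last statement and one implication.

Conversely, let \(a\) be primitive and \(g(u)=a\). Write \(u=k(v)\) with \(v\) pure. Then \(gk\) is a projection, so \(\im k\subseteq Z_g\). By Lemma \ref{generic}(b), \(k\) factors through some \(k_j\). So \(u\) is a value of \(k_j\) in \(N\).
\end{proof}

Thus primitive points remain primitive in elementary extensions. By compactness, \(P\) is Sard iff it has a primitive point in some elementary extension of \(\Omega\).

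\begin{lemma}\label{heir}
Let \(P\) be Sard, and let \(\bb\) be a primitive family in \(N\succeq\Omega\). Then there are \(N'\succeq N\) and \(a\in P(N')\) such that \(\bb a\) is primitive.
\end{lemma}

\begin{proof}
Let \(a\in P(N')\) realize an heir over \(N\) of the type over \(\Omega\) of a primitive point of \(P\). Let \(b\in B(N)\) be a finite subfamily, and suppose \((b,a)=h(w)\) with \(w\) pure. By Lemma \ref{points}(b), it is enough to prove that every such \(h\) is a projection. As \(b\) is primitive, we may assume that \(h(y,x)=(y,g(y,x))\). By Lemma \ref{regular} we need only \(\Reg_h(b,a)\), and by the heir property we need only \(\Reg_h(c,a)\) for each \(c\in B\) in \(\Omega\).

Now \(a\) satisfies \(\Reg_{g(c,\cdot)}\), so it suffices to check that \(\{c\}\times Z_{g(c,\cdot)}\subseteq Z_h\). Let \(s\) be a section of \(g(c,\cdot)\). By Lemma \ref{twin}, \((y,p)\mapsto(y,g(y,s(p)))\) is an automorphism of \(B\times P\). Following its inverse by \((y,p)\mapsto(y,s(p))\) gives a section of \(h\) through all the points \((c,s(p))\).
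\end{proof}

\begin{thm}\label{main}
For any variety \(\V\), the following are equivalent.
\begin{enumerate}
\item Every free algebra of rank greater than \(\tau\) is saturated.
\item Some free algebra of rank greater than \(\tau\) is saturated.
\item Every model of \(T\) of cardinality at most \(\tau^+\) embeds elementarily in a free algebra.
\item \(\V\) is perfect and coherent, and every indecomposable Sard retract is a factor of \(\Omega\).
\end{enumerate}
In \textup{(d)}, perfectness may be replaced by \textup{(C1)--(C3)}.
\end{thm}

\begin{proof}
The implications from (a) to (b) to (c) are clear, and the last statement is Theorem \ref{bass}. When \(\V\) is perfect, we fix an isomorphism of \(\Omega\) with a product of local retracts. It splits each element of an \(\Omega\)-algebra into finitely many \emph{local coordinates}. By Theorem \ref{frames}(b), the local coordinates of the members of \(X\) form a frame of \(\Omega[X]\).

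Assume (c). By Theorem \ref{chase}, \(\V\) is perfect and coherent. Let \(P\) be an indecomposable Sard retract. Iterating Lemma \ref{heir}, we find \(N\succeq\Omega\) of cardinality \(\tau^+\) containing a primitive family of \(\tau^+\) points of \(P\). We may assume that \(N\preceq F(X)\). Choose a countably infinite \(X_0\subseteq X\) with \(\Omega\subseteq F(X_0)\). Then \(\Omega\preceq F(X_0)\), so \(F(X_0)\) has a frame, of cardinality at most \(\tau\). Together with the local coordinates of the members of \(X\setminus X_0\), it is a frame of \(F(X)\). By Theorem \ref{frames}(a) and (d), \(P\) occurs at least \(\tau^+\) times in this frame. So \(P\) is a factor of \(\Omega\).

Assume (d), and let \(\kappa>\tau\). Take \(|X|=2^\kappa\), and let \(N\succeq\Omega[X]\) be \(\kappa\)-saturated of cardinality \(2^\kappa\). Extend the frame of \(\Omega[X]\) described above to a frame of \(N\). Each local retract that occurs is Sard, and hence is a factor of \(\Omega\). Each local factor of \(\Omega\) occurs exactly \(2^\kappa\) times. So \(N\cong\Omega[X]\) by Theorem \ref{frames}(b), and \(F(X)\) is \(\kappa\)-saturated.

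Now let \(X'\subseteq X\) have cardinality \(\kappa\). A type over fewer than \(\kappa\) elements of \(F(X')\) is realized in \(F(X)\). A permutation of \(X\) fixing the generators of the parameters moves the realization into \(F(X')\). So \(F(X')\) is saturated.
\end{proof}

As in \cite{PS}, a tuple in a free algebra is \emph{basic} if it is part of a free basis.

\begin{thm}\label{QE}
Let \(M\) be a saturated free algebra of rank greater than \(\tau\). An \(n\)-tuple in \(M\) is basic iff it satisfies \(\Reg_g\) for every term map \(g\) into \(\Omega^n\). Every formula \(\varphi(\bar x)\) is equivalent modulo \(T\) to a finite disjunction of formulas
\[
\exists\bar z\ \bigl(\bar x=t(\bar z)\wedge\Reg_{g_1}(\bar z)\wedge\dots\wedge\Reg_{g_l}(\bar z)\bigr),
\]
where \(t\) and the \(g_i\) are term maps. In particular, it is equivalent to an \(\exists\forall\exists\) formula.
\end{thm}

\begin{proof}
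Given \(\bar a\in M^n\), present \(M\) as \(\Omega[X]\) in such a way that \(\bar a=g(\bar e)\), for a term map \(g:\Omega^m\to\Omega^n\) and distinct members \(\bar e\) of \(X\). Tuples of distinct members of \(X\) are primitive, and all basic \(n\)-tuples are conjugate. So basic tuples satisfy the stated formulas, by Lemma \ref{regular}.

Conversely, if \(\Reg_g(\bar a)\) holds, then \(g\) is a projection. By Theorem \ref{KS} its fibres are isomorphic to \(\Omega^{m-n}\). So \(g\) consists of \(n\) components of a polynomial automorphism of \(\Omega^m\). Applying this automorphism to \(\bar e\), and keeping the other generators, we get a basis of \(M\) containing \(\bar a\).

If \(\varphi(t(\bar e))\) holds for one basic tuple \(\bar e\), it holds for all of them. By saturation, \(\varphi(t(\bar z))\) then follows from finitely many formulas \(\Reg_{g_i}(\bar z)\). So \(\varphi(M)\) is a union of sets of the displayed form. By saturation again, it is a finite union of them.
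\end{proof}

\subsection{Structure}\label{struct}

\begin{context}
\(\V\) satisfies the conditions of Theorem \ref{main}, and \(M=\Omega[X]\), with \(X\) very large, serves as the universal domain. We write
\[
\Omega\cong P_1^{n_1}\times\dots\times P_k^{n_k},
\]
with the \(P_i\) local and pairwise non-isomorphic and each \(n_i\geq1\). For affine \(P_i\), let \(\theta_i\) and \(D_i\) be as in Proposition \ref{affine}.
\end{context}

We use three results of \cite[Theorems 2.2 and 2.4, Proposition 3.11]{KP}: \(T\) is superstable, \(\Omega\) is an \(a\)-model, and a basis of \(M\) is independent. Recall that over an \(a\)-model, weight and orthogonality can be tested without extending the base. The next theorem sharpens \cite[Theorem 2.10]{KP} in the case of free algebras.

\begin{thm}\label{structure}
\begin{enumerate}
\item \(\Omega\cong U_{\mathrm{aff}}\times U_{\mathrm{comb}}\), where the two retracts are the products of the affine and of the combinatorial factors. The same polynomial maps decompose every elementary extension of \(\Omega\). The induced algebra on \(U_{\mathrm{aff}}\) is an expansion of a loop. Its quotient by the product of the \(\theta_i\) is polynomially equivalent to a module over the semisimple ring \(\prod M_{n_i}(D_i)\), the product being over the affine \(P_i\).
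\item The primitive points of \(P_i\) are the realizations of a complete type \(p_i\) over \(\Omega\). A family of realizations of these types is independent over \(\Omega\) iff it is primitive.
\item The elementary extensions of \(\Omega\) are, up to isomorphism over \(\Omega\), exactly the coproducts of \(\kappa_i\) copies of \(\Omega[P_i]\), for \(i=1,\dots,k\). The cardinals \(\kappa_i\geq0\) are arbitrary and form a complete set of invariants.
\item The \(p_i\) have weight one and are pairwise orthogonal. Every regular type is nonorthogonal to one of them.
\item If \(P_i\) is combinatorial, then pairwise independent realizations of \(p_i\) are independent. If \(P_i\) is affine, there is a function \(a\mapsto da\) from the realizations of \(p_i\) onto the nonzero vectors of a \(D_i\)-vector space, under which independence corresponds exactly to linear independence.
\end{enumerate}
\end{thm}

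\begin{proof}
(a) By Proposition \ref{affine}(c), no map between non-isomorphic affine retracts is onto. So modulo \(\theta_i\), a map from a power of \(U_{\mathrm{aff}}\) to an affine \(P_i\) depends only on the variables that range over \(P_i\). Now apply Proposition \ref{affine}(a).

(b) Any two finite primitive families of points of the same local retracts extend to frames of \(M\), in which each \(P_i\) occurs \(|X|\) times. So they are conjugate over \(\Omega\). With Lemma \ref{regular}, this gives the types \(p_i\). Such a family is conjugate to one made up of local coordinates of distinct members of \(X\), and is therefore independent. The converse follows because types over \(\Omega\) are stationary.

(c) By Theorems \ref{frames} and \ref{main}, every elementary extension has this form, with unique \(\kappa_i\). Conversely, let \(N\) be generated by \(\Omega\) and part of a frame of \(M\). Suppose that a formula over \(N\) is satisfied by \(f(b,b')\), with \(b\) in that part and \(b'\) in the rest of the frame. By (b), the type of \(b'\) over \(N\) is finitely satisfiable in \(\Omega\). So the formula is satisfied by \(f(b,c)\in N\) for some \(c\) in \(\Omega\). Thus \(N\preceq M\).

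(d) Let \(a\) realize \(p_i\), and let \(\bar c,\bar c'\) be independent over \(\Omega\). By stationarity we may assume, after an automorphism, that \(\bar c\) and \(\bar c'\) are generated over \(\Omega\) by disjoint subsets of \(X\). The nonempty set \(\supp(a)\) cannot be contained in both of the corresponding parts of the frame. By (b) and Theorem \ref{frames}(c), \(a\) is independent from \(\bar c\) or from \(\bar c'\). So \(p_i\) has weight one.

If \(a'\) realizes \(p_j\) with \(j\neq i\), extend \(a'\) to a frame. Then \(a'\notin\supp(a)\), so \(a\) and \(a'\) are independent.

A regular type is parallel to a type over \(\Omega[X_0]\), for some finite \(X_0\subseteq X\). A realization of the latter is definable over \(\Omega[X_0]\) and finitely many independent realizations of the nonforking extensions of the \(p_i\). So the type is nonorthogonal to some \(p_i\).

(e) If \(P_i\) is combinatorial, then the support of a realization of \(p_i\) is a singleton. Suppose that \(a\) depends on independent realizations \(a_1,\dots,a_n\), and extend these to a frame. By Theorem \ref{frames}(c), \(\supp(a)=\{a_j\}\) for some \(j\), and so \(a\) depends on \(a_j\).

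Let \(P_i\) be affine, and fix a frame consisting of points of \(P_1,\dots,P_k\). Write a realization of \(p_i\) as \(a=g(b,b')\), where \(b\) lists members of type \(P_i\) and \(b'\) lists members of other types. Let \(da\) be the row of slopes of \(g\) in the variables for \(b\), extended by zeros. Its nonzero entries are indexed by \(\supp(a)\). Every nonzero row of finite support arises in this way, since a map with a nonzero slope is a projection.

Suppose that \(a_1,\dots,a_n\) are independent realizations of \(p_i\), and enlarge \(b,b'\) so as to express them too. By Theorem \ref{frames}(c) we can exchange them, one after another, for members of \(b\). We get a frame in which \(b\) is replaced by a tuple \(c=\psi(b,b')\) containing \(a_1,\dots,a_n\), where \(\psi\) is bijective in its first argument. The matrix \(\Lambda\) of slopes of \(\psi\) has rows \(dc_j\), and it is invertible. If \(a=g'(c,b')\), then \(g(x,y')=g'(\psi(x,y'),y')\). So \(da\) is the row of slopes of \(g'\) multiplied by \(\Lambda\). Hence \(da\) is in the span of \(da_1,\dots,da_n\) iff the support of \(a\) in the new frame lies in \(\{a_1,\dots,a_n\}\), that is, iff \(a\) depends on \(a_1,\dots,a_n\).
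\end{proof}

By Example \ref{stillman}, passing to the quotient in (a) cannot be avoided.

\begin{cor}
In the theory of a saturated free algebra of rank greater than \(\tau\), every regular type is locally modular.
\end{cor}

\begin{proof}
After moving finitely many generators from \(X\) to \(Y\), and passing to a parallel type, we may assume that the regular type \(q\) is over \(\Omega\). It is nonorthogonal to some \(p_i\). As \(\Omega\) is an \(a\)-model, each realization of either type forks with a realization of the other. Two weight one elements that fork with each other are domination equivalent. So by Theorem \ref{structure}(e), the geometry of \(q\) is trivial or is a projective geometry over \(D_i\).
\end{proof}

\subsection{The particular case of Taylor varieties}

A \emph{Taylor term} is an idempotent term \(t\) such that, for each argument place \(i\), there is a law \(t(\cdots)=t(\cdots)\) whose arguments are the variables \(x\) and \(y\), with \(x\) in place \(i\) on the left and \(y\) in place \(i\) on the right. Every congruence modular variety has one. For these varieties the theorem for modules \cite[Theorem 3.15]{KP} generalizes word for word, and quantifiers can be eliminated as for modules.

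\begin{thm}
Suppose that \(\V\) has a Taylor term. Then its free algebras of rank greater than \(\tau\) are saturated iff \(\V\) is perfect and coherent. In that case every formula is equivalent modulo \(T\) to a Boolean combination of formulas \(\exists\bar z\ \bar x=s(\bar z)\), with \(s\) a tuple of terms.
\end{thm}

\begin{proof}
Let \(\V\) be perfect, and let \(P=e(\Omega^n)\) be local. Apply the Taylor term coordinatewise and follow it by \(e\). This gives an idempotent operation \(t\) on \(P\) satisfying the same Taylor laws. If \(P\) were combinatorial, \(t\) would be onto in exactly one variable, say the \(i\)-th. The two sides of the law for place \(i\) define the same surjection \(P^2\to P\). By locality, the left side is not onto in \(y\), and the right side is not onto in \(x\). This is impossible, so \(P\) is affine.

By Proposition \ref{affine}(c), non-isomorphic local retracts are therefore incomparable. For any local \(P\) there is a surjection \(\Omega^n\to P\), so \(Q\geq P\) for some local factor \(Q\) of \(\Omega\). Hence \(P\) is itself a factor of \(\Omega\). The first assertion now follows from Theorem \ref{main}.

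By incomparability, repeated use of Lemma \ref{extend} shows that every pure point is primitive. Let \(\bar a,\bar a'\) in a saturated free algebra satisfy the same formulas \(\exists\bar z\ \bar x=s(\bar z)\). Present the algebra as \(\Omega[X]\) so that \(\bar a=s(\bar e)\) and \(\bar a'=s'(\bar e)\), for term maps \(s,s'\) and distinct members \(\bar e\) of \(X\). By Lemma \ref{points}(a), \(s\) and \(s'\) have the same image. Let \(\pi\) be a cover of it, and write \(s=\pi h\) and \(s'=\pi h'\). Then \(h\) and \(h'\) are onto. So \(h(\bar e)\) and \(h'(\bar e)\) are pure, and hence primitive, points of the same retract. They are conjugate, as in the proof of Theorem \ref{structure}(b), and therefore so are \(\bar a\) and \(\bar a'\). Compactness finishes the proof.
\end{proof}

\section{Questions and open problems}

\begin{question}
Is it decidable, given a finite algebra in a finite language, whether the variety it generates satisfies the conditions of Theorem \ref{main}?
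\end{question}

\begin{question}
Can the prefix \(\exists\forall\exists\) in Theorem \ref{QE} always be replaced by \(\exists\forall\)?
\end{question}

Theorem \ref{main} applies in particular when all the algebras in \(\V\) are stable, but one expects a more explicit answer in that case; see \cite[Question 4.5]{KP}.

\begin{question}
Suppose that every algebra in \(\V\) is stable and that the large free algebras are saturated. Does the decomposition in Theorem \ref{structure}(a) come from a decomposition of \(\V\) as the varietal product of an affine variety and a strongly abelian one?
\end{question}

\end{document}
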